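\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Maximal monotone operators with nearly-convex domain;\\ a direct proof of Voisei's characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voisei's characterization of the maximal monotone operators with nearly-convex domain in a Banach space is proved in full from the basic principles of linear functional analysis. The one estimate needed also gives the strong$\times$weak-star closedness and the Cesari property of these operators.
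\end{abstract}

\section{Introduction}

A monotone operator defined on a whole Banach space is maximal as soon as it has weak-star closed convex values and is suitably continuous along lines (see \cite{Minty,Browder}). For smaller domains the boundary has to be taken into account (see e.g.\ \cite{VV,CO}). In finite dimensions this is done completely in \cite[Theorem 3.4]{Lohne}.

The main characterization in Voisei's paper, \cite[Theorem 25]{V}, covers every Banach space. It says that a monotone operator $T$ with nearly-convex domain is maximal iff $T=T+N_{D(T)}$ and $T$ satisfies any one of three conditions, based respectively on hemicontinuity, demiclosedness, and representability.

The proof in \cite{V} restricts $T$ to lines, characterizes maximality on the real line, and then passes from lines to planes and from planes to the space. It calls on a sum theorem for maximal monotone operators, a subdifferential chain rule, the extension theory of operators of negative infimum type, and Rockafellar's results \cite{R} on domains and local boundedness. A variant given after \cite[Proposition 35]{V} avoids the planes but keeps the reduction to lines. The closest later work known to us is that of Borwein and Yao \cite{BY}, continued in \cite{NK}. They reprove the continuity results of \cite{V} and reconstruct an operator, already assumed maximal, from its interior values.

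Our first aim is a direct proof of \cite[Theorem 25]{V}, with no reduction of dimension and no appeal to any theorem on monotone operators. The main point is that a single fact about support functions, Lemma \ref{cone}, does two jobs. Given a pair $(x,x^*)$ monotonically related to $T$, it first puts $x$ in $D(T)$ and then puts $x^*$ in $Tx$. The remaining work is one application of the uniform boundedness principle. Our second aim is to obtain from the same tools the closedness and Cesari properties proved in \cite[Section 6]{V}.

Section 2 fixes the notation. Section 3 shows that hemicontinuity gives maximality. Section 4 treats demiclosed operators and proves the characterization (Theorem \ref{main}). Section 5 concerns the continuity properties.

\section{Preliminaries}

Throughout, $X$ is a real normed space with dual $X^*$ and coupling $c(x,x^*):=\langle x,x^*\rangle$. The strong and weak-star topologies are written $s$ and $w^*$. For $A\subset X^*$ put $\sigma_A(u):=\sup_{x^*\in A}\langle u,x^*\rangle$, $u\in X$. We agree that $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.

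An operator $T:X\rightrightarrows X^*$ is identified with its graph, which is assumed non-empty. We use the following notation.
\begin{itemize}
\item $D:=D(T)$ is the domain of $T$, and $F$ is the linear subspace parallel to its affine hull $\aff D$.
\item $\|x^*\|_F$ is the norm of $x^*|_F$, and $F^\perp:=\{x^*\in X^*\mid x^*|_F=0\}$.
\item $\ri D$ is the interior of $D$ relative to $\cl(\aff D)$, and ${}^iD$ is the set of $z\in D$ for which $D-z$ is absorbing in $F$. If $\ri D\ne\emptyset$ then $F$ is closed, and $\ri D\subset{}^iD$.
\item $N_D(x):=\{x^*\mid\langle y-x,x^*\rangle\le0\ \forall y\in D\}$ for $x\in D$, and $N_D(x):=\emptyset$ otherwise. Thus $F^\perp\subset N_D(x)$ for $x\in D$.
\end{itemize}

A pair $(x,x^*)$ is \emph{monotonically related} (m.r.) to $T$ if $\langle y-x,y^*-x^*\rangle\ge0$ for all $(y,y^*)\in T$. The operator $T$ is
\begin{itemize}
\item \emph{monotone} if each of its elements is m.r.\ to $T$, and \emph{maximal monotone} if, in addition, it contains every pair m.r.\ to $T$;
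\item \emph{demiclosed} if it contains the limit of every $s\times w^*$-convergent net $(x_i,x_i^*)$ in $T$ with $(x_i^*)$ bounded;
\item \emph{representable} if $T=\{f=c\}$ for some proper convex $s\times w^*$-lower semicontinuous function $f\ge c$ on $X\times X^*$.
\end{itemize}

We use the theorems of Hahn--Banach, Banach--Steinhaus, and Banach--Alaoglu, and the \emph{segment principle} (see e.g.\ \cite[\S11A]{Holmes}): if $U$ is a non-empty convex set, open relative to a closed affine set, then $(1-h)x+hz\in U$ for $x\in\overline U$, $z\in U$, $0<h\le1$; consequently $\ri\overline U=U$.

The set $D$ is \emph{nearly-convex} if $\ri D$ is non-empty, convex, and dense in $D$. In that case $\overline D$ is convex and, for $x\in\overline D$,
\[
S(x):=\bigcup_{h>0}h(\ri D-x)
\]
is a non-empty convex cone, open in $F$. Its closure is the tangent cone $T_{\overline D}(x):=\cl\bigcup_{h>0}h(\overline D-x)$. The segment principle for $U=S(x)$ gives
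\begin{equation}\label{geom}
\ri T_{\overline D}(x)=S(x),\qquad \overline{S(x)}+S(x)\subset S(x).
\end{equation}

For $T$ with nearly-convex domain, the conditions of \cite[Theorem 25]{V} are:
\begin{description}
\item[(C)] $T=T+N_D$.
\item[(H)] $T$ has $w^*$-closed convex values and, for all $x\in\overline D$ and all $v\in\ri T_{\overline D}(x)=S(x)$,
\begin{equation}\label{hemi}
\inf_{h>0}\ \inf_{y^*\in T(x+hv)}\langle v,y^*\rangle\le\sigma_{Tx}(v).
\end{equation}
\item[(D)] $T$ is demiclosed and has convex values.
\item[(R)] $T$ is representable.
\end{description}

\section{Hemicontinuity and maximality}

\begin{lemma}\label{cone}
Let $T$ have nearly-convex domain and satisfy \emph{(C)}. If $x\in D$, $u\in X$, and $\sigma_{Tx}(u)<\infty$, then $u+S(x)\subset S(x)$.
\end{lemma}

\begin{proof}
By (\ref{geom}) it is enough to see that $u$ lies in the closed convex cone $\overline{S(x)}$. If it does not, some $n^*\in X^*$ is positive at $u$ and non-positive on $\overline{S(x)}\supset D-x$. Then $\mathbb R_+n^*\subset N_D(x)$, so $Tx+\mathbb R_+n^*\subset Tx$ and $\sigma_{Tx}(u)=\infty$.
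\end{proof}

\begin{proposition}\label{max}
A monotone operator $T$ with nearly-convex domain that satisfies \emph{(C)} and \emph{(H)} is maximal monotone.
\end{proposition}

\begin{proof}
Let $(x,x^*)$ be m.r.\ to $T$. We first note that
\begin{equation}\label{minty}
b\in\overline D,\quad v\in S(b),\quad b-x\in\mathbb R_+v
\quad\Longrightarrow\quad \langle v,x^*\rangle\le\sigma_{Tb}(v).
\end{equation}
Indeed, for $h>0$ the vector $b+hv-x$ is a positive multiple of $v$. Hence $\langle v,x^*\rangle\le\langle v,y^*\rangle$ for all $y^*\in T(b+hv)$, and (\ref{hemi}) applies at $b$. The conclusion of (\ref{minty}) forces $Tb\ne\emptyset$.

Fix $z\in\ri D$ and $z^*\in Tz$, and put $w:=z-x$.

\smallskip
\emph{Step 1: $x\in D$.} Let $t$ be the least number in $[0,1]$ with $b:=x+tw\in\overline D$. Then $b\in D$: for $t=1$ we have $b=z$, and for $t<1$ we use (\ref{minty}) with $v=w=(z-b)/(1-t)\in S(b)$.

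Suppose that $t>0$. Since $(x,x^*)$ is m.r.\ to $T$, we have $\langle tw,b^*-x^*\rangle\ge0$ for all $b^*\in Tb$, so $\sigma_{Tb}(-w)<\infty$. By Lemma \ref{cone},
\[
-tw=-w+(z-b)\in S(b).
\]
Thus the convex set $\overline D$ contains $b-hw$ for some $h>0$, and hence for all small $h>0$. This contradicts the choice of $t$. So $t=0$ and $x=b\in D$.

\smallskip
\emph{Step 2: $x^*\in Tx$.} Monotonicity gives $\sigma_{Tx}(w)\le\langle w,z^*\rangle$. Let $u\in X$ satisfy $\sigma_{Tx}(u)<\infty$ and let $\varepsilon>0$. By Lemma \ref{cone}, $u+\varepsilon w\in S(x)$, so (\ref{minty}) with $b=x$ yields
\[
\langle u+\varepsilon w,x^*\rangle\le\sigma_{Tx}(u+\varepsilon w)\le\sigma_{Tx}(u)+\varepsilon\langle w,z^*\rangle.
\]
Letting $\varepsilon\downarrow0$ we get $\langle u,x^*\rangle\le\sigma_{Tx}(u)$. This is also true when $\sigma_{Tx}(u)=\infty$. As $Tx$ is $w^*$-closed and convex, the separation theorem gives $x^*\in Tx$.
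\end{proof}

\begin{remark}\upshape
Implication (\ref{minty}) is the classical device of Minty and Browder \cite{Minty,Browder}. That (C) confines separating directions to the tangent cone is observed in the proofs of \cite[Theorem 17, Proposition 35]{V}. The perturbation $u+\varepsilon w$ of Step 2 appears in \cite[Proposition 4.1]{BY}. Step 1 shows that the same reasoning also locates $x$, even when $x$ is not known to lie in $\aff D$. This is what makes the restrictions to lines unnecessary.

No norm was used in this section, so Proposition \ref{max} holds in every separated locally convex space.
\end{remark}

\section{Banach space characterizations}

In the next two lemmas $F$ is assumed barrelled, so that the Banach--Steinhaus theorem holds on $F$. This is automatic when $X$ is a Banach space and $\ri D\ne\emptyset$.

\begin{lemma}\label{est}
Let $T$ be monotone with $F$ barrelled, let $z\in{}^iD$, and let $x\in\overline D$. There are $\delta,K,M>0$ such that
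\begin{equation}\label{bound}
\|y^*\|_F\le M\bigl(K-\langle z-x,y^*\rangle\bigr)
\quad\text{whenever }(y,y^*)\in T,\ \|y-x\|\le\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $(y,y^*)$ range over the elements of $T$ with $\|y-x\|\le1$. For each $u\in D-z$ choose $u^*\in T(z+u)$. By monotonicity,
\[
\langle z+u-y,y^*\rangle\le\langle z+u-y,u^*\rangle\le K_u:=(\|z+u-x\|+1)\|u^*\|.
\]
Put $K:=K_0+1$ and $p=p(y,y^*):=K-\langle z-y,y^*\rangle$. The case $u=0$ gives $p\ge1$, and the general case gives $\langle u,y^*\rangle\le K_u+p\le(K_u+1)p$. Since $D-z$ is absorbing in $F$, the functionals $y^*/p$ are pointwise bounded on $F$. By the Banach--Steinhaus theorem there is $M>0$ with $2\|y^*\|_F\le Mp$. As $y-x\in\overline F$, this gives
\[
2\|y^*\|_F\le M\bigl(K-\langle z-x,y^*\rangle\bigr)+M\|y-x\|\,\|y^*\|_F.
\]
Take $\delta:=\min\{1,1/M\}$.
\end{proof}

\begin{lemma}\label{cluster}
Let $T$ be monotone and demiclosed, with $F$ barrelled and $Ty+F^\perp=Ty$ for all $y\in D$. Let $z\in{}^iD$. If $(x_i,x_i^*)$ is a net in $T$ such that $x_i\to x$ and $\langle z-x,x_i^*\rangle$ is eventually bounded below, then a subnet of $(x_i^*)$ converges pointwise on $F$ to an element of $Tx$. In particular, $T$ is $s\times w^*$-closed.
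\end{lemma}

\begin{proof}
By (\ref{bound}), $\|x_i^*\|_F$ is eventually bounded. The Hahn--Banach theorem provides $y_i^*\in x_i^*+F^\perp\subset Tx_i$ with $\|y_i^*\|=\|x_i^*\|_F$. By the Banach--Alaoglu theorem a bounded subnet of $(y_i^*)$ has a $w^*$-limit $y^*$, and $y^*\in Tx$ by demiclosedness. Since $x_i^*=y_i^*$ on $F$, the first claim follows. It applies to any net in $T$ that $s\times w^*$-converges to a pair $(x,x^*)$, and then $x^*\in y^*+F^\perp\subset Tx$.
\end{proof}

\begin{theorem}[{\cite[Theorem 25]{V}}]\label{main}
Let $X$ be a Banach space and let $T:X\rightrightarrows X^*$ be monotone with nearly-convex domain. The following are equivalent:

\smallskip
\emph{(i)} $T$ is maximal monotone;

\emph{(ii)} $T$ satisfies \emph{(C)} and \emph{(R)};

\emph{(iii)} $T$ satisfies \emph{(C)} and \emph{(D)};

\emph{(iv)} $T$ satisfies \emph{(C)} and \emph{(H)}.
\end{theorem}

\begin{proof}
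(i) $\Rightarrow$ (ii) The operator $T+N_D$ is monotone and contains $T$, so (C) holds. Fitzpatrick's function \cite{F},
\[
\varphi(x,x^*):=\sup_{(y,y^*)\in T}\bigl(\langle x,y^*\rangle+\langle y,x^*\rangle-\langle y,y^*\rangle\bigr),
\]
is a supremum of $s\times w^*$-continuous affine functions. The difference
\[
(\varphi-c)(x,x^*)=-\inf_{(y,y^*)\in T}\langle y-x,y^*-x^*\rangle
\]
is zero on $T$ by monotonicity and positive off $T$ by maximality. So (R) holds.

\smallskip
(ii) $\Rightarrow$ (iii) If $f$ represents $T$ then $T=\{f-c\le0\}$. The values of $T$ are convex because $(f-c)(x,\cdot)$ is convex. The operator is demiclosed because $f$ is lower semicontinuous and $c$ is continuous along $s\times w^*$-convergent nets with bounded second component.

\smallskip
(iii) $\Rightarrow$ (iv) Here $F$ is a Banach space, and (C) gives $Ty+F^\perp=Ty$ for $y\in D$. So Lemma \ref{cluster} applies; in particular the values of $T$ are $w^*$-closed.

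Both sides of (\ref{hemi}) are positively homogeneous in $v$, so we may take $v=z-x$ with $z\in\ri D$. Let $m$ be the left side of (\ref{hemi}); we may assume $m>-\infty$. By the segment principle we can choose $x_n^*\in T(x+v/n)$ for every $n\ge1$. Then $\langle v,x_n^*\rangle\ge m$. Since $v\in F$, Lemma \ref{cluster} yields $y^*\in Tx$ with $\langle v,y^*\rangle\ge m$, which proves (\ref{hemi}).

\smallskip
(iv) $\Rightarrow$ (i) This is Proposition \ref{max}.
\end{proof}

\begin{remark}\upshape
The first two implications are standard. Lemma \ref{est} is a relative form of the estimates in \cite[Theorem 36]{V} and \cite[Fact 3.1]{BY}. Its proof adapts the usual uniform boundedness argument for monotone operators (compare \cite{FHK,Showalter}). The norm-preserving extensions in Lemma \ref{cluster} are used as in \cite[Proposition 7]{V}.
\end{remark}

\section{Continuity properties}

An operator $T$ has \emph{property (Q)}, or the Cesari property, if for every net $x_i\to x$ in $X$
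\begin{equation}\label{Q}
\bigcap_i\cl_{w^*}\Bigl(\conv\bigcup_{j\ge i}Tx_j\Bigr)\subset Tx.
\end{equation}
The hypotheses of the next result hold when $X$ is barrelled and $D$ has non-empty algebraic interior. They also hold when $X$ is a Banach space, $\aff D$ is closed, and ${}^iD\ne\emptyset$. It therefore contains \cite[Theorems 38, 40, 41]{V}. For other proofs, in a Banach space and with $\operatorname{int}D\ne\emptyset$, see \cite{BY}.

\begin{theorem}
Let $X$ be a normed space and let $T$ be maximal monotone with $F$ barrelled and ${}^iD\ne\emptyset$. Then $T$ has property (Q) and is $s\times w^*$-closed.
\end{theorem}

\begin{proof}
Let $x^*$ belong to the left side of (\ref{Q}). For every $\varepsilon>0$ it lies in the $w^*$-closed convex hull of $A_\varepsilon:=\bigcup_{\|y-x\|\le\varepsilon}Ty$; in particular $x\in\overline D$. Fix $z\in{}^iD$, take $\delta,K,M$ from Lemma \ref{est}, and let $(a,a^*)\in T$. If $y^*\in Ty$ and $\|y-x\|\le\varepsilon\le\delta$, then
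\begin{align*}
\langle a-x,y^*\rangle&\le\langle a-y,a^*\rangle+\langle y-x,y^*\rangle\\
&\le\langle a-x,a^*\rangle+\varepsilon\|a^*\|+\varepsilon M\bigl(K-\langle z-x,y^*\rangle\bigr).
\end{align*}
The first and last expressions are $w^*$-continuous affine functions of $y^*$. So the inequality between them passes from $A_\varepsilon$ to $x^*$. Letting $\varepsilon\downarrow0$ gives $\langle a-x,a^*-x^*\rangle\ge0$. Thus $(x,x^*)$ is m.r.\ to $T$, and $x^*\in Tx$.

Finally, if a net $(x_i,x_i^*)$ in $T$ $s\times w^*$-converges to $(x,x^*)$, then $x^*$ belongs to the left side of (\ref{Q}). Hence $T$ is $s\times w^*$-closed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY}
J.~M. Borwein and L.~Yao.
Structure theory for maximally monotone operators with points of continuity.
\emph{J. Optim. Theory Appl.}, 157:1--24, 2013.
Numbering as in the March 2012 version of arXiv:1203.1101.

\bibitem{Browder}
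F.~E. Browder.
Multi-valued monotone nonlinear mappings and duality mappings in Banach spaces.
\emph{Trans. Amer. Math. Soc.}, 118:338--351, 1965.

\bibitem{CO}
J.-P. Crouzeix and E.~Oca\~na Anaya.
Maximality is nothing but continuity.
\emph{J. Convex Anal.}, 17(2):521--534, 2010.

\bibitem{FHK}
P.~M. Fitzpatrick, P.~Hess, and T.~Kato.
Local boundedness of monotone-type operators.
\emph{Proc. Japan Acad.}, 48:275--277, 1972.

\bibitem{F}
S.~Fitzpatrick.
Representing monotone operators by convex functions.
\emph{Proc. Centre Math. Anal. Austral. Nat. Univ.}, 20:59--65, 1988.

\bibitem{Holmes}
R.~B. Holmes.
\emph{Geometric functional analysis and its applications}.
Springer-Verlag, New York, 1975.

\bibitem{Lohne}
A.~L\"ohne.
A characterization of maximal monotone operators.
\emph{Set-Valued Anal.}, 16(5-6):693--700, 2008.

\bibitem{Minty}
G.~J. Minty.
Monotone (nonlinear) operators in Hilbert space.
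\emph{Duke Math. J.}, 29:341--346, 1962.

\bibitem{NK}
B.~T. Nguyen and P.~D. Khanh.
Faces and support functions for the values of maximal monotone operators.
arXiv:1911.04892, 2019.

\bibitem{R}
R.~T. Rockafellar.
Local boundedness of nonlinear, monotone operators.
\emph{Michigan Math. J.}, 16:397--407, 1969.

\bibitem{Showalter}
R.~E. Showalter.
Continuity of maximal monotone sets in Banach space.
\emph{Proc. Amer. Math. Soc.}, 42:543--546, 1974.

\bibitem{VV}
A.~Verona and M.~E. Verona.
Locally efficient monotone operators.
\emph{Proc. Amer. Math. Soc.}, 109:195--204, 1990.

\bibitem{V}
M.~D. Voisei.
Maximal monotone operators with non-empty domain interior; characterizations and continuity properties.
arXiv:1102.5055, 2011.

\end{thebibliography}

\end{document}
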